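\documentclass[10pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\HP}{\mathbb{HP}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Otop}{\mathcal{O}^{top}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem*{thmM}{Theorem \ref{MainThm}}

\begin{document}

\title{Duality for $Tmf[1/2]$ from a Three-Cell Complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Stojanoska proved that $Tmf[1/2]$ is Anderson self-dual with shift $21$. We give a short proof that starts from the Goerss-Hopkins-Miller sheaf. Smashing with $\HP^3$ replaces the moduli stack of elliptic curves by a weighted projective line, where duality is a pairing of monomials. To descend this duality it is enough to know that one group, $\pi_{-11}Tmf[1/2]$, is zero, and this follows from Toda's relation $\alpha_1\beta_1^3=0$ and two exact sequences. The proof uses neither spectra with level structure nor the Gap Theorem, and no differential is computed.
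\end{abstract}

\maketitle

\section{Introduction}

Anderson duality \cite{Anderson} is the lift to spectra of the derived $\Z$-linear duality of abelian groups. The spectrum $Tmf$ of topological modular forms is the global sections of a sheaf on a proper curve, the compactified moduli stack $\M$ of elliptic curves, so one expects Serre duality to make it Anderson self-dual. The difficulty is that $\M$ has infinite cohomological dimension at the primes $2$ and $3$, and the symmetry appears only after the differentials in the descent spectral sequence have acted.

Stojanoska \cite{Sto12} established the self-duality with $2$ inverted, and treated the prime $2$ in \cite{Sto14}. The proof in \cite{Sto12} constructs $Tmf(2)$ with its $GL_2(\Z/2)$-action by obstruction theory, computes the group cohomology of its homotopy, and compares the differentials in the homotopy fixed point, Tate, and homotopy orbit spectral sequences. A second family of proofs works with the connective spectrum $tmf$; see Mahowald-Rezk \cite{MR}, Bruner-Rognes \cite{BR} and Bruner-Greenlees-Rognes \cite{BGR}, and see \cite{GS} for the passage to $Tmf$. These start from the cohomology of $tmf$, or from equivalences such as $tmf\wedge X\simeq tmf_1(2)$ at the prime $3$, where $X$ has three cells. Mathew \cite{Mathew} derives this input from the Gap Theorem, which says that $\pi_nTmf=0$ for $-21<n<0$. Carrick, Davies and van Nigtevecht \cite{CDvN} prove the Gap Theorem by computing the descent spectral sequence.

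We give a proof of the main theorem of \cite{Sto12} which needs none of these computations. Here $I$ denotes Anderson duality over $\Z[1/2]$.

\begin{thmM}
There is an equivalence of $Tmf[1/2]$-modules
\[ \Sigma^{21}Tmf[1/2]\simeq I\,Tmf[1/2]. \]
\end{thmM}

Take $X=\Sigma^{-4}\HP^3$. The homotopy of $Tmf[1/2]\wedge X$ is the cohomology of a weighted projective line, and is visibly self-dual, with dualizing class in degree $-13$. Projection to the $8$-cell of $X$ carries this class to degree $-21$. The theorem follows once the image is known to generate $\pi_{-21}Tmf[1/2]$, and the obstruction to that lies in $\pi_{-11}Tmf[1/2]$. This group vanishes because an element $\beta$ of the $10$-stem satisfies $\beta^7=0$, while $\beta^7$ acts injectively on the group. Beyond standard facts about spectra and Weierstrass equations, we assume only the existence of the sheaf (Theorem \ref{thm:sheaf}) and Toda's relation (Theorem \ref{thm:toda}). We make no claim at the prime $2$.

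The closest earlier argument is that of Bruner and Rognes \cite{BR}, who descend duality for $tmf$ along the same three-cell complex. The link between this complex and points of order two is known from Behrens \cite{Behrens} and from Mathew \cite{Mathew}, who follows Hopkins and Mahowald. We reprove the part we need. The cofiber sequences of Section \ref{sec:complex} are classical \cite[Ch.~7]{Ravenel}, and are applied to $tmf$ in \cite[\S4]{BGR}. The modules $TMF\wedge\HP^n$ also occur in \cite{LY}. From \cite{Sto12} we take the plan of using Serre duality on a cover of $\M$ and extending a dualizing class to a module map. What is new, to our knowledge, is the reduction to $\pi_{-11}$ together with the direct proof that this group vanishes (Section \ref{sec:class}).

\section{Anderson Duality}

From now on $2$ is inverted in all spectra and stacks. We write $R=\Z[1/2]$ and $S=S^0[1/2]$. A finite spectrum means the localization of one, and $DK=F(K,S)$ is its dual.

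The Anderson dual of a spectrum $W$ is $IW=F(W,I_R)$, where $I_R$ is the fiber of the map between the spectra representing $\Hom(\pi_{-*}(-),\Q)$ and $\Hom(\pi_{-*}(-),\Q/R)$. There is a natural exact sequence
\begin{equation}\label{eq:uct}
0\to \Ext^1_R(\pi_{-n-1}W,R)\to \pi_nIW\to \Hom_R(\pi_{-n}W,R)\to 0.
\end{equation}

For a commutative ring spectrum $T$ we write $T_n(K)=\pi_n(T\wedge K)$ and $T_n=\pi_nT$. If $K$ is finite, multiplication and evaluation give a pairing
\[ \langle-,-\rangle: T_m(K)\otimes T_n(DK)\to T_{m+n}. \]

\begin{lemma}\label{lem:formal}
Let $\varphi:T_{-d}\to R$ be a homomorphism. There is a $T$-module map $\theta:\Sigma^dT\to IT$ with the following property. If $K$ is finite, the groups $T_n(K)$ and $T_n(DK)$ are finitely generated free $R$-modules, and the pairings
\[ \varphi\langle-,-\rangle:T_n(K)\otimes T_{-d-n}(DK)\to R \]
are perfect for all $n$, then $\theta\wedge K$ is an equivalence.
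\end{lemma}

\begin{proof}
Lift $\varphi$ to $\pi_dIT$ by \eqref{eq:uct}, and let $\theta$ be the module map determined by the lift. We have $IT\wedge K\simeq I(T\wedge DK)$. By freeness and \eqref{eq:uct}, $\pi_{n+d}$ of this spectrum is $\Hom_R(T_{-d-n}(DK),R)$, and $\pi_{n+d}(\theta\wedge K)$ is, up to sign, adjoint to the displayed pairing.
\end{proof}

\section{Elliptic Curves and Topological Modular Forms}\label{sec:moduli}

Let $\M$ be the moduli stack over $R$ of generalized elliptic curves with irreducible fibers, and let $\omega$ be its line bundle of invariant differentials. We use the following facts from \cite{Deligne}. Over an affine base, a curve with a trivialization of $\omega$ has an equation
\begin{equation}\label{eq:weier}
y^2=f(x)=x^3+a_2x^2+a_4x+a_6
\end{equation}
in which the trivialization is $dx/2y$. The coordinates are unique up to translations $x\mapsto x+r$. Such an equation defines a point of $\M$ exactly when $f$ has no triple root in any geometric fiber. The ring of modular forms is
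\begin{equation}\label{eq:mf}
\bigoplus_kH^0(\M,\omega^k)=R[c_4,c_6,\Delta]/(c_4^3-c_6^2-1728\Delta),
\end{equation}
with generators of weights $4$, $6$ and $12$. When $a_2=0$ we have $c_4=-48a_4$ and $c_6=-864a_6$.

\begin{thm}[Goerss-Hopkins-Miller, Lurie; see \cite{Construct}]\label{thm:sheaf}
There is a hypercomplete sheaf $\Otop$ of $E_\infty$-rings on the \'etale site of $\M$ whose value $E$ on an affine $U$ has $\pi_{2k}E=\omega^k(U)$ and $\pi_{2k+1}E=0$. The formal group $\Spf E^0(\CP^\infty)$ is isomorphic to that of the curve over $U$, naturally in $U$ and compatibly with $\pi_2E=\omega(U)$.
\end{thm}

From here on $T=Tmf[1/2]$ is the spectrum of global sections of this sheaf.\footnote{As in \cite{Sto12}, we invert $2$ on the stack. This agrees with inverting $2$ in $Tmf$ because global sections commute with colimits \cite[Theorem 7.2]{MM}.} Let $K$ be a finite spectrum with cells in even dimensions. The homotopy sheaves $\OO_n(K)=\pi_n(\Otop\wedge K)$ vanish for odd $n$, and $\OO_*(K)$ is locally free over $\OO_*=\OO_*(S)$, with dual $\OO_*(DK)$. The descent spectral sequence $H^s(\M,\OO_t(K))\Rightarrow T_{t-s}(K)$ therefore has edge homomorphisms
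\begin{equation}\label{eq:edge}
e:T_n(K)\to
\begin{cases}
H^0(\M,\OO_n(K)), & n\text{ even},\\
H^1(\M,\OO_{n+1}(K)), & n\text{ odd}.
\end{cases}
\end{equation}
They are natural for $\Otop$-module maps between the sheaves $\Otop\wedge K$. They are isomorphisms if $H^s(\M,\OO_*(K))=0$ for $s\geq2$. This is all that we need from the spectral sequence.

\section{A Three-Cell Complex}\label{sec:complex}

\begin{thm}[Toda \cite{Toda67,Toda68}; see also {\cite[\S4.4]{Ravenel}}]\label{thm:toda}
The groups $\pi_3S$ and $\pi_{10}S$ are cyclic of order $3$. Their generators $\alpha_1$, which is detected by $P^1$, and $\beta_1$ satisfy $\alpha_1\beta_1^3=0$.
\end{thm}

Let $X=\Sigma^{-4}\Sigma^\infty\HP^3$, with cells in dimensions $0$, $4$ and $8$, and let $C$ be its $4$-skeleton. Let $w\in H^4(\HP^\infty;\F_3)$ be the class which restricts to the square of a generator of $H^2(\CP^\infty;\F_3)$. Then $P^1w=2w^2$ and $P^1w^2=w^3$. Hence $C$ and $\Sigma^{-4}(X/S)$ are both cones on $\pm\alpha_1$, so they are equivalent. We obtain cofiber sequences
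\[
S\xrightarrow{i}X\xrightarrow{q}\Sigma^4C\xrightarrow{\gamma}\Sigma S,
\qquad
C\xrightarrow{j}X\xrightarrow{p}\Sigma^8S\xrightarrow{\delta}\Sigma C,
\]
and exact sequences
\begin{gather}
T_m\xrightarrow{i}T_m(X)\xrightarrow{q}T_{m-4}(C)\xrightarrow{\gamma}T_{m-1},\label{eq:first}\\
T_m(X)\xrightarrow{p}T_{m-8}\xrightarrow{\delta}T_{m-1}(C)\xrightarrow{j}T_{m-1}(X).\label{eq:second}
\end{gather}
Omitting suspensions of maps from the notation, put $\beta=\gamma\delta\in\pi_{10}S$. The next proof is a standard Toda bracket shuffle, written out.

\begin{lemma}\label{lem:nilpotent}
We have $\beta^7=0$. Any spectrum $W$ with $W\wedge X\simeq0$ is contractible.
\end{lemma}

\begin{proof}
Since $\beta$ is a multiple of $\beta_1$, its cube annihilates $\pi_3S$. So $\beta^3\gamma$ is null on the bottom cell of $C$, and factors as $\xi\rho$, where $\rho:C\to\Sigma^4S$ is the collapse map and $\xi\in\pi_{37}S$. Then $\beta^4=\xi\cdot(\rho\delta)$ with $\rho\delta\in\pi_3S$, and multiplying by $\beta^3$ gives $\beta^7=0$.

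If $W\wedge X\simeq0$, then $W\wedge\gamma$ and $W\wedge\delta$ are equivalences. Thus $\beta$ acts on $W$ both invertibly and nilpotently.
\end{proof}

\section{Points of Order Two and Serre Duality}

Let $U\to\M$ be affine and \'etale with $\omega|_U$ trivial, and put $E=\Otop(U)$. Multiplying by powers of the trivialization, a unit in $E_2$, we make \eqref{eq:weier} homogeneous, with $|x|=4$, $|y|=6$ and $a_k\in E_{2k}$. Then $x$ is canonical up to translation by $E_4$. The rings $E_*[x]/(f)$ therefore glue to a sheaf $\A_*$ of graded $\OO_*$-algebras, locally free on $1,x,x^2$. The coefficient of $x^2$ in this basis is unchanged by translation, so it defines a surjection
\[ \lambda:\A_*\to\OO_{*-8}. \]

\begin{proposition}\label{prop:sheaves}
There are isomorphisms of $\OO_*$-modules
\[ \OO_*(X)\cong\A_*,\qquad \OO_*(DX)\cong\A_{*+8}, \]
under which $p$ induces $\lambda$ and the evaluation pairing is $(g,h)\mapsto\lambda(gh)$.
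\end{proposition}

\begin{proof}
Work over $U$ as above. The parameter $t=-x/y$ on the formal group is a complex orientation of $E$, and $[-1](t)=-t$. Restriction to $\CP^\infty$ sends the second Chern class on $\HP^\infty=BSU(2)$ to $-t^2$, so it identifies $E^*(\HP^\infty)$ with $E^*[[t^2]]$. For $z=1/x$ we have
\[ t^2=z/(1+a_2z+a_4z^2+a_6z^3). \]
Hence $E^*(\HP^\infty)=E^*[[z]]$ and $\tilde E^*(\HP^3)=zE^*[[z]]/(z^4)$, and the top cell corresponds to $z^3$ when suitably oriented.

Pair a polynomial $g(x)$ of degree at most $2$ with $h\in zE^*[[z]]/(z^4)$ by taking the coefficient of $x^{-1}$ in $gh$. The bases $1,x,x^2$ and $z,z^2,z^3$ are dual. The pairing does not depend on the choice of $x$: in the expansion of $(x+r)^n$ in descending powers of $x$, the coefficient of $x^{-1}$ is $1$ for $n=-1$ and $0$ for every other integer $n$. We thus get isomorphisms $\A_*(U)\cong\tilde E_{*+4}(\HP^3)=E_*(X)$, natural in $U$. The map $p$ is given by pairing with $z^3$, which is $\lambda$.

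Finally, the matrix of the form $\lambda(gh)$ in the basis $1,x,x^2$ has ones on the antidiagonal and zeros above it. So the form identifies $\A_{*+8}$ with the dual of $\A_*$, which is $\OO_*(DX)$.
\end{proof}

The elements $b_2=f''(x)/2$ and $b_4=f'(x)$ are global sections of $\A_*$, of degrees $4$ and $8$.

\begin{proposition}\label{prop:serre}
We have $H^0(\M,\A_*)=R[b_2,b_4]$. The module $H^1(\M,\A_*)$ is free over $R$ on the monomials $b_2^{-k}b_4^{-l}$ with $k,l\geq1$, and the higher cohomology vanishes. In particular $H^1(\M,\A_{-12})\cong R$, and the products
\[ H^0(\M,\A_n)\otimes H^1(\M,\A_{-12-n})\to H^1(\M,\A_{-12}) \]
are perfect pairings.
\end{proposition}

\begin{proof}
The sheaf $\A_{2k}$ is the direct image of $\omega^k$ along the finite map to $\M$ from the stack of curves with a chosen root of $f$. Translating the root to $0$ removes the ambiguity in $x$ and gives the equation $y^2=x^3+b_2x^2+b_4x$. This cubic has a triple root only when $b_2=b_4=0$. So the stack is the weighted projective line
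\[ \bigl(\Spec R[b_2,b_4]\setminus\{b_2=b_4=0\}\bigr)/\G_m, \]
and $H^*(\M,\A_*)$ is the cohomology of the graded \v Cech complex
\[ R[b_2^{\pm1},b_4]\oplus R[b_2,b_4^{\pm1}]\to R[b_2^{\pm1},b_4^{\pm1}]. \]
The basis dual to the monomials $b_2^kb_4^l$ consists of the monomials $b_2^{-k-1}b_4^{-l-1}$.
\end{proof}

\begin{cor}\label{cor:homotopy}
The edge maps \eqref{eq:edge} are isomorphisms for $X$ and $DX$, and all the groups $T_n(X)$ and $T_n(DX)$ are finitely generated free $R$-modules. Moreover $T_{-13}(X)\cong R$, and $T_n(X)=0$ if $n$ is even and negative, or odd and greater than $-13$.\qed
\end{cor}

\section{The Dualizing Class}\label{sec:class}

We now show that $p$ carries a generator of $T_{-13}(X)$ to a generator of $T_{-21}$. The first step is a transfer argument; compare the image of the norm in \cite{Sto12}.

\begin{lemma}\label{lem:lift}
If $k$ is not a positive multiple of $12$, then $e:T_{2k}\to H^0(\M,\omega^k)$ is surjective.
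\end{lemma}

\begin{proof}
We claim that
\[ c_4=16\,\lambda(b_4^2),\qquad c_6=32\,\lambda(b_2b_4^2). \]
As \eqref{eq:mf} is torsion-free, we may check this after inverting $3$, where we can arrange $a_2=0$. Then $\lambda$ sends $x^2,x^3,x^4,x^5$ to $1,0,-a_4,-a_6$. Since $b_2=3x$ and $b_4=3x^2+a_4$, we find $\lambda(b_4^2)=-3a_4$ and $\lambda(b_2b_4^2)=-27a_6$, as claimed.

The map $\lambda$ is linear over modular forms, so $\lambda(H^0(\M,\A_*))$ contains the ideal $(c_4,c_6)$. Every element of $H^0(\M,\A_*)$ is $e(u)$ for some $u\in T_*(X)$, and $\lambda(e(u))=e(pu)$. Hence the image of $e$ contains $(c_4,c_6)$. It also contains the constants. By \eqref{eq:mf}, these account for all forms of the stated weights.
\end{proof}

\begin{proposition}\label{prop:vanishing}
The group $T_{-11}$ is zero.
\end{proposition}

\begin{proof}
Since $\beta^7=0$, it suffices to show that $\gamma\delta:T_{10r-11}\to T_{10r-1}$ is injective for $0\leq r\leq6$. Suppose that $\gamma\delta v=0$. By \eqref{eq:first},
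\[ \delta v=qu\quad\text{for some }u\in T_{10r}(X), \]
and by \eqref{eq:second} we have $jqu=j\delta v=0$.

All the spectra involved have even cells, so both cofiber sequences give short exact sequences of homotopy sheaves. In particular $j$ is injective on these sheaves, and the kernel of $q$ on $\OO_*(X)$ is $i(\OO_*)$. It follows that $e(u)=i(g)$ for a modular form $g$ of weight $5r$. None of $0,5,\dots,30$ is a positive multiple of $12$, so Lemma \ref{lem:lift} gives $\tilde g\in T_{10r}$ with $e(\tilde g)=g$. As $e$ is injective on $T_*(X)$, we get $u=i\tilde g$, and therefore $\delta v=qi\tilde g=0$.

By \eqref{eq:second}, $v$ now comes from $T_{10r-3}(X)$. This group is zero by Corollary \ref{cor:homotopy}, so $v=0$.
\end{proof}

\begin{proposition}\label{prop:class}
The map $p:T_{-13}(X)\to T_{-21}$ is an isomorphism, and the edge map $e:T_{-21}\to H^1(\M,\omega^{-10})$ is injective.
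\end{proposition}

\begin{proof}
By \eqref{eq:first}, the group $T_{-14}(C)$ lies between $T_{-10}(X)=0$ and $T_{-11}=0$, so it vanishes. By \eqref{eq:second}, $p$ is surjective. Both assertions will follow if $ep=\lambda e$ is injective, that is, if
\[ \lambda:R\cong H^1(\M,\A_{-12})\to H^1(\M,\omega^{-10}) \]
is injective. It is enough to see that the corresponding map on $\M_\Q$ is nonzero. Over $\Q$ there is a unique coordinate with $a_2=0$, so $\M_\Q$ is the weighted projective line with coordinates $a_4,a_6$. The \v Cech complex shows that $H^2$ vanishes on quasi-coherent sheaves and that $H^1(\M_\Q,\omega^{-10})=\Q\cdot(a_4a_6)^{-1}$. Since $\lambda$ is a surjection of sheaves, it maps onto this nonzero group.
\end{proof}

\section{Duality for $Tmf$}

\begin{thm}\label{MainThm}
There is an equivalence of $Tmf[1/2]$-modules
\[ \Sigma^{21}Tmf[1/2]\simeq I\,Tmf[1/2]. \]
\end{thm}

\begin{proof}
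Let $\varphi$ be the isomorphism
\[ T_{-21}\xrightarrow{p^{-1}}T_{-13}(X)\xrightarrow{e}H^1(\M,\A_{-12})\cong R, \]
and let $\theta:\Sigma^{21}T\to IT$ be the module map given by Lemma \ref{lem:formal}. By Lemma \ref{lem:nilpotent}, applied to the cofiber of $\theta$, it suffices to show that $\theta\wedge X$ is an equivalence. In view of Lemma \ref{lem:formal} and Corollary \ref{cor:homotopy}, we need only check that the pairings
\begin{equation}\label{eq:pairing}
\varphi\langle-,-\rangle:T_n(X)\otimes T_{-21-n}(DX)\to R
\end{equation}
are perfect.

Let $u\in T_n(X)$ and $v\in T_{-21-n}(DX)$. Exactly one of them has even degree. By Proposition \ref{prop:sheaves}, one of $e(u),e(v)$ lies in $H^0(\M,\A_*)$ and the other in $H^1(\M,\A_*)$, and their product lies in $H^1(\M,\A_{-12})$. If $n$ is even, pairing with $u$ is a module map $\Sigma^n\Otop\wedge DX\to\Otop$, which acts on homotopy sheaves by $h\mapsto\lambda(e(u)h)$. Naturality of the edge map gives
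\[ e\langle u,v\rangle=\pm\lambda\bigl(e(u)e(v)\bigr)\in H^1(\M,\omega^{-10}), \]
with a sign depending only on $n$. If $n$ is odd, the same formula follows by pairing with $v$ instead.

Since $ep=\lambda e$ and $e$ is injective on $T_{-21}$, the formula says that $\varphi\langle u,v\rangle$ is $\pm e(u)e(v)\in H^1(\M,\A_{-12})\cong R$. The edge maps for $X$ and $DX$ are isomorphisms. So \eqref{eq:pairing} is, up to sign, one of the perfect pairings of Proposition \ref{prop:serre}.
\end{proof}

\end{document}
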